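\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\rat}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{A quasi-optimal block rational Krylov solver for Sylvester equations
with overlapping fields of values}
\author{Claude}
\date{Autonomous unpublished manuscript}

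\begin{document}
\maketitle

\begin{abstract}
The convergence theory of Galerkin methods for the Sylvester equation
$AX-XB=\vec u\vec v^H$ assumes that $A$ and $B$ have disjoint fields of values.
We show that this assumption cannot be dropped for Galerkin projection, and that
it is no longer needed after a small change of the test space. First, for every
sequence of poles in the right half-plane we construct a stable Lyapunov
equation, with condition number bounded by an absolute constant, whose Galerkin
projection has no solution at any step. Second, for arbitrary trial spaces we
obtain test spaces from Riccati equations of the size of the projected problem.
If a line separates the spectra, the resulting projected equation is always
solvable, and the error in a natural weighted norm is at most $2/\sqrt3$ times
the smallest residual attainable in the trial spaces. The constant is sharp. For
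block rational Krylov subspaces the change is a low-rank update of the projected
matrices that requires no further operation with $A$ or $B$, and the convergence
rate is governed by any pair of spectral sets. The same theorem covers Stein and
multi-term equations and, through a separating rational function, all Sylvester
equations with disjoint spectra.
\end{abstract}

\section{Introduction}

This paper studies projection methods for the Sylvester equation
\begin{equation}\label{eqn:sylv}
  AX-XB=\vec u\vec v^H,\qquad \vec u\in\C^{n\times b},\quad \vec v\in\C^{m\times b},
\end{equation}
where $A\in\C^{n\times n}$ and $B\in\C^{m\times m}$ are large and have no
eigenvalue in common, and $b$ is small. The main special case is the Lyapunov
equation of a stable linear system, in which $B=-A^H$ and the eigenvalues of $A$
have negative real part.

A projection method looks for an approximation $UYV^H$, where $U$ and $V$ are
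orthonormal bases of two trial spaces, typically block rational Krylov
subspaces. The standard choice of $Y$ is the solution of the Galerkin equation
\begin{equation}\label{eqn:galerkin}
  (U^HAU)Y-Y(V^HBV)=U^H\vec u\vec v^HV.
\end{equation}
Casulli and Robol \cite{CR} made this method efficient by reordering the poles so
that the last one stays at infinity. They also extended to $b>1$ Beckermann's
representation of the residual \cite{Beck}, and used it to select the poles.

The a priori bounds for \eqref{eqn:galerkin} that we know of
\cite{SD,KS,DKS,Beck} require the fields of values $\W(A)$ and $\W(B)$ to be
disjoint. This is also the standard guarantee that the projected equation has a
solution; see \cite{Sim}, and \cite{Zul} for a recent instance. For a Lyapunov
equation it asks that $A+A^H$ be negative definite, which excludes every stable
system with transient growth. One might hope that the assumption is an artifact
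of the proofs, as it largely is for linear systems. There the Galerkin method can
break down at single steps, but its best residual up to step $k$ is always within
a factor $\sqrt{k+1}$ of the minimal one \cite{CM}.

Our first result is that nothing of the kind holds for matrix equations. For any
sequence of poles in the right half-plane there is a uniformly well-conditioned
stable Lyapunov equation for which \eqref{eqn:galerkin} has no solution at
\emph{any} step, although the trial spaces approximate $X$ at the rate $3^{-k}$
(Theorem~\ref{thm:breakdown}). It was known that the Ritz values of the Arnoldi
method can be prescribed arbitrarily \cite{DM}, but that construction does not
control the conditioning.

Our main result is that the trial spaces can be kept and only the test spaces
need to change. For a stable matrix $A$ let $H=U^HAU$ and $F=AU-UH$. We replace
$H$ by $H-\Sigma F^HF$, where $\Sigma$ is the positive definite solution of the
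small Riccati equation
\[
  H\Sigma+\Sigma H^H-\Sigma F^HF\Sigma+I=0,
\]
and we treat $-B^H$ in the same way. For a Lyapunov equation with operator
$L(X)=AX+XA^H$, the approximation $\hat X$ obtained from the modified projected
equation always exists and satisfies
\begin{equation}\label{eqn:intro}
  \norm{X-\hat X}_2\le\frac{2}{\sqrt3}\,\norm{L^{-1}}\,
  \min_Y\norm{L(UYU^H)-\vec u\vec u^H}_2 .
\end{equation}
Apart from the factor $2/\sqrt3\approx1.155$, this is the standard error bound
for the exact minimal residual solution. It holds for every stable $A$, every
subspace and every block size. Theorem~\ref{thm:main} gives the corresponding
statement for Sylvester, Stein and multi-term equations. As a consequence, the
convergence rates of \cite{Beck} hold with the fields of values replaced by
arbitrary spectral sets, such as pseudospectra.

Several earlier approaches are related to ours. The ADI iteration does not need
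disjoint fields of values \cite{Sim}, but its accuracy is fixed by its shifts and
can be far from the best available in the space it generates. Minimal residual
methods \cite{HR,JK,LS} do attain the minimum in \eqref{eqn:intro}, or its
Frobenius norm analogue. They replace \eqref{eqn:galerkin} by a more expensive
least squares problem in the entries of $Y$, and they do not produce a reduced
system. The closest work is by Lund and Palitta \cite{LP}, who introduced
low-rank corrections of the projected matrix in order to imitate minimal residual
methods at the cost of Galerkin. Our correction belongs to their framework; to
our knowledge, no bound like \eqref{eqn:intro} was available for any member of
it. In model reduction, stabilizing test spaces have been derived from a Lyapunov
equation of full size \cite{Gug,Pul} and from small matrix inequalities
\cite{BD,AF}.

The Riccati equation above is that of a Kalman--Bucy filter \cite{KB} in which
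the part of $AU$ outside the trial space acts as an observation. Zhuk \cite{Zhuk}
used a time-dependent filter of this kind to correct Galerkin discretizations of
evolution equations, and the description of Riccati solutions as extremal points
of a matrix inequality is due to Willems \cite{Wil}. Our contribution is the
comparison of the resulting projected operator with the full one, and the error
bound that follows from it.

After fixing the notation in Section~\ref{sec:notation}, we construct the test
spaces in Section~\ref{sec:test}. Section~\ref{sec:krylov} combines them with
block rational Krylov subspaces. Section~\ref{sec:error} contains the error bound
and its consequences, and Section~\ref{sec:example} the examples on which the
Galerkin method fails.

\section{Notation}\label{sec:notation}

The spectrum and the field of values of $A$ are $\Lambda(A)$ and $\W(A)$. We call
$A$ stable if $\Lambda(A)$ lies in the open left half-plane. The symbol
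$\norm{\cdot}$ stands for the spectral norm, and also for the norm that it
induces on linear maps between matrices. For Hermitian matrices, $\preceq$ and
$\prec$ refer to the Loewner order. Bold letters denote matrices with $b$
columns, and $e_j$ is the $j$th coordinate vector. We abbreviate $zI-A$ to $z-A$.
All statements concern exact arithmetic.

\section{Lyapunov operators and test spaces}\label{sec:test}

It takes no extra effort to work with a class of operators that contains the
Sylvester and Stein operators together. Given tuples $\M=(M_0,\dots,M_s)$ and
$\N=(N_0,\dots,N_s)$ of $n\times n$ and $m\times m$ matrices, we set
\[
  L_{\M,\N}(X)=M_0X+XN_0^H+\sum_{i=1}^sM_iXN_i^H,\qquad L_\M=L_{\M,\M}.
\]
Equation \eqref{eqn:sylv} corresponds to $s=0$, $\M=(A)$ and $\N=(-B^H)$.

\begin{definition}
The tuple $\M$ is \emph{stable} if $L_\M(P)\prec0$ for some $P\succ0$.
\end{definition}

By the theorems of Lyapunov and Stein, $(A)$ is stable exactly when $A$ is, and
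$(-\frac12I,T)$ is stable exactly when $T$ has spectral radius less than one. In
general the notion is that of mean-square stability \cite{Damm}. The next lemma
collects the standard positivity properties in the form that we need. It uses
Choi's theorem \cite{Choi}, by which a linear map on square matrices is
completely positive if and only if it can be written as a finite sum
$R\mapsto\sum_jK_jRK_j^H$.

\begin{lemma}\label{lem:kraus}
Let $\M^1,\dots,\M^\ell$ be stable tuples of the same length. Then all the
operators $L_{\M^a,\M^c}$ are invertible, and there are square matrices
$K_1^a,\dots,K_\nu^a$, for $a=1,\dots,\ell$, such that
\[
  -L_{\M^a,\M^c}^{-1}(R)=\sum_{j=1}^\nu K_j^aR(K_j^c)^H\qquad\text{for all $a$, $c$ and $R$}.
\]
\end{lemma}

\begin{proof}
Let $L$ be the Lyapunov operator of the direct sum of the tuples. It acts on the
block $(a,c)$ of its argument as $L_{\M^a,\M^c}$. Taking the direct sum of the
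matrices in the definition of stability, we find $P\succ0$ and $\delta>0$ with
$L(P)\preceq-\delta P$.

The operator $L$ is the sum of a map $X\mapsto MX+XM^H$ and a completely positive
map. The exponentials of both are completely positive for $t\ge0$, and so is
$e^{tL}$ by the Lie product formula. Hence
$\frac{d}{dt}\,e^{\delta t}e^{tL}(P)\preceq0$, which gives
$0\preceq e^{tL}(P)\preceq e^{-\delta t}P$. By positivity, $e^{tL}$ decays
exponentially on all positive semidefinite matrices, and by linearity on all
matrices. Thus $-L^{-1}=\int_0^\infty e^{tL}\,dt$ exists and is completely
positive.

Write $-L^{-1}(R)=\sum_jK_jRK_j^H$, and let $E_a$ be the orthogonal projector on
the $a$th summand. Since $L^{-1}(E_a)$ vanishes outside the block $(a,a)$, we have
$\sum_j(I-E_a)K_jE_aK_j^H(I-E_a)=0$, that is, $(I-E_a)K_jE_a=0$ for all $j$ and
$a$. So the $K_j$ are block diagonal, and we take their diagonal blocks.
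\end{proof}

In particular, if $\M$ is stable then $-L_\M^{-1}$ preserves the Loewner order.
We define the Gramian
\[
  G_\M=-L_\M^{-1}(I)=\int_0^\infty e^{tL_\M}(I)\,dt\succ0.
\]
The lemma gives $\norm{L_\M^{-1}(R)}\le\norm{G_\M}\norm{R}$, with equality for
$R=I$, so that $\norm{L_\M^{-1}}=\norm{G_\M}$; compare \cite{HK}.

Let now $U\in\C^{n\times d}$ have orthonormal columns. For a matrix
$W\in\C^{n\times d}$ with $W^HU=I$ we denote the projected tuple by
\[
  \M_W=(W^HM_0U,\dots,W^HM_sU).
\]
Galerkin projection is the choice $W=U$.

\begin{definition}\label{def:test}
A matrix $W$ with $W^HU=I$ is a \emph{Riccati test basis} for $(\M,U)$ if there
is a $d\times d$ matrix $\Sigma\succeq0$ such that
\[
  Z(\Sigma)W=0,\qquad\text{where}\qquad Z(\Sigma)=L_\M(U\Sigma U^H)+I.
\]
\end{definition}

The following theorem says that every subspace inherits the stability of the full
operator, provided it is tested against this basis.

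\begin{theorem}\label{thm:test}
If $\M$ is stable, there is exactly one pair $(W,\Sigma)$ as in
Definition~\ref{def:test}. It has the following properties:
\begin{enumerate}
\item $\M_W$ is stable, $\Sigma\succ0$, and
\begin{equation}\label{eqn:gramians}
  L_{\M,\M_W}(U\Sigma)=-W,\qquad L_{\M_W}(\Sigma)=-W^HW;
\end{equation}
\item $U\Sigma U^H\preceq G_\M$, and therefore
$\norm{L_{\M_W}^{-1}}\le\norm{\Sigma}\le\norm{L_\M^{-1}}$;
\item if $\tilde W^HU=I$ and $\M_{\tilde W}$ is stable, then
$\Sigma\preceq-L_{\M_{\tilde W}}^{-1}(\tilde W^H\tilde W)$, with equality only
for $\tilde W=W$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that any pair as in the definition has the three properties. Write
$Z=Z(\Sigma)$. Since $U^HW=I$, the equation $ZW=0$ is the first identity in
\eqref{eqn:gramians}, and multiplying it on the left by $W^H$ gives the second.
If $\Sigma x=0$, then $x^HL_{\M_W}(\Sigma)x\ge0$, so $Wx=0$ and $x=0$. Hence
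$\Sigma\succ0$, and the second identity shows that $\M_W$ is stable.

For $x$ orthogonal to $\range(U)$ we have
\[
  x^HZx=\norm{x}^2+\sum_{i\ge1}x^HM_iU\Sigma U^HM_i^Hx\ge\norm{x}^2.
\]
As $\C^n=\range(W)\oplus\range(U)^\perp$ and $ZW=0$, the matrix $Z$ is positive
semidefinite with kernel $\range(W)$. From $L_\M(G_\M-U\Sigma U^H)=-Z$ we obtain
$U\Sigma U^H\preceq G_\M$. Moreover $W^HW\succeq W^HUU^HW=I$, so
$G_{\M_W}\preceq\Sigma$. This proves the second property.

For the third, let $\tilde\Sigma=-L_{\M_{\tilde W}}^{-1}(\tilde W^H\tilde W)$.
Then $L_{\M_{\tilde W}}(\tilde\Sigma-\Sigma)=-\tilde W^HZ\tilde W\preceq0$, so
$\tilde\Sigma\succeq\Sigma$. Equality forces $\range(\tilde W)\subseteq\ker Z$,
which together with $U^H\tilde W=U^HW$ means $\tilde W=W$. Applying this property
to two pairs, in both orders, proves uniqueness.

To prove existence, consider the semidefinite program
\[
  \text{maximize }\tr\Sigma\quad\text{subject to}\quad\Sigma\succeq0,\quad Z(\Sigma)\succeq0.
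\]
As above, a feasible $\Sigma$ satisfies $U\Sigma U^H\preceq G_\M$, so the feasible
set is compact. A small positive multiple of $I$ is strictly feasible. By the
optimality conditions under Slater's hypothesis \cite[Section~5.9]{BV}, there are
a maximizer $\Sigma$ and multipliers $\Gamma,\Gamma_0\succeq0$ such that
$Z(\Sigma)\Gamma=0$ and
\[
  I+\Gamma_0+U^H\Big(M_0^H\Gamma+\Gamma M_0+\sum_{i\ge1}M_i^H\Gamma M_i\Big)U=0.
\]
If $\Gamma Ux=0$, the quadratic form of the left-hand side at $x$ is at least
$\norm{x}^2$, so $x=0$. Hence $U^H\Gamma U\succ0$, and
$W=\Gamma U(U^H\Gamma U)^{-1}$ satisfies $W^HU=I$ and $Z(\Sigma)W=0$.
\end{proof}

\begin{remark}\label{rmk:explicit}
Splitting $Z(\Sigma)W=0$ along $\range(U)$ and its orthogonal complement makes
the definition explicit. For $\M=(A)$, with $H=U^HAU$ and $F=AU-UH$, it becomes
\begin{equation}\label{eqn:care}
  H\Sigma+\Sigma H^H-\Sigma F^HF\Sigma+I=0,\qquad W=U-F\Sigma,
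\end{equation}
and the projected matrix is $W^HAU=H-\Sigma F^HF$. For $\M=(-\frac12I,T)$, with
$H=U^HTU$ and $F=TU-UH$, it becomes
\begin{equation}\label{eqn:dare}
\begin{aligned}
  \Sigma&=I+H\Sigma H^H-H\Sigma F^H(I+F\Sigma F^H)^{-1}F\Sigma H^H,\\
  W&=U-(I+F\Sigma F^H)^{-1}F\Sigma H^H.
\end{aligned}
\end{equation}
These are standard continuous and discrete algebraic Riccati equations of order
$d$. They depend only on $H$ and $F^HF$, and by Theorem~\ref{thm:test} each has a
unique positive semidefinite solution.
\end{remark}

\section{Block rational Krylov methods for Sylvester equations}\label{sec:krylov}

Let $\xi_0=\infty$, let $\xi_1,\dots,\xi_{h-1}$ be poles in
$(\C\cup\{\infty\})\setminus\Lambda(A)$, and let $Q_A(z)$ be the product of the
factors $z-\xi_j$ over the finite poles. The block rational Krylov subspace
$\rat_h(A,\vec u)$ is spanned by the columns of
\[
  Q_A(A)^{-1}A^j\vec u,\qquad j=0,\dots,h-1.
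\]
It contains the columns of $\vec u$, and $A$ maps it into the subspace obtained by
appending one more pole at infinity. We define $Q_B$ and $\rat_k(B^H,\vec v)$ in
the same way, with their own poles.

To describe the algorithm we assume that each pole adds $b$ dimensions; the error
bounds do not depend on this. Orthonormal bases $U$ and $V$ of the two subspaces
then satisfy
\begin{equation}\label{eqn:arnoldi}
  AU=UA_h+\vec u_{h+1}\vec c_A^H,\qquad B^HV=VB_k^H+\vec v_{k+1}\vec c_B^H,
\end{equation}
where $A_h=U^HAU$, $B_k=V^HBV$, and $[U,\vec u_{h+1}]$, $[V,\vec v_{k+1}]$ have
orthonormal columns. The block rational Arnoldi method \cite{EG}, combined with
the pole reordering of \cite{CR}, provides all the terms of \eqref{eqn:arnoldi}
at every step.

\subsection{Correcting the projected matrices}

Suppose that a given line separates $\Lambda(A)$ from $\Lambda(B)$. Such a line
exists for every stable Lyapunov equation, and whenever $\W(A)$ and $\W(B)$ are
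disjoint. After a shift and a rotation of \eqref{eqn:sylv} we may assume that $A$
and $-B^H$ are stable.

By \eqref{eqn:arnoldi}, the matrices $F$ of Remark~\ref{rmk:explicit} have rank at
most $b$. Testing the residual against the Riccati test bases for $((A),U)$ and
$((-B^H),V)$ leads to Algorithm~\ref{alg}.

\begin{algorithm}
\begin{algorithmic}[1]
\Require $A_h,\vec c_A,B_k,\vec c_B$ as in \eqref{eqn:arnoldi}, with $A$ and $-B^H$ stable
\Ensure $\hat Y$ such that $\hat X=U\hat YV^H$ approximates $X$
\State Solve $A_h\Sigma_A+\Sigma_AA_h^H-\Sigma_A\vec c_A\vec c_A^H\Sigma_A+I=0$ for $\Sigma_A\succ0$
\State Solve $B_k^H\Sigma_B+\Sigma_BB_k+\Sigma_B\vec c_B\vec c_B^H\Sigma_B-I=0$ for $\Sigma_B\succ0$
\State $\hat A\gets A_h-\Sigma_A\vec c_A\vec c_A^H$ and $\hat B\gets B_k+\vec c_B\vec c_B^H\Sigma_B$
\State Solve $\hat A\hat Y-\hat Y\hat B=U^H\vec u\vec v^HV$
\end{algorithmic}
\caption{Projection with Riccati test bases}\label{alg}
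\end{algorithm}

By Theorem~\ref{thm:test} the matrices $\hat A$ and $-\hat B^H$ are stable, so the
algorithm cannot break down. Standard dense solvers carry it out in
$\mathcal O((hb)^3+(kb)^3)$ operations, the same order as for
\eqref{eqn:galerkin}. As in \cite{CR}, the norm of the residual can be computed
from small matrices alone, since \eqref{eqn:arnoldi} gives
\[
  A\hat X-\hat XB-\vec u\vec v^H=[U,\vec u_{h+1}]
  \begin{bmatrix}
    \Sigma_A\vec c_A\vec c_A^H\hat Y+\hat Y\vec c_B\vec c_B^H\Sigma_B&-\hat Y\vec c_B\\
    \vec c_A^H\hat Y&0
  \end{bmatrix}
  [V,\vec v_{k+1}]^H.
\]

\section{Error bound and convergence}\label{sec:error}

We can now state the main result. No relation is assumed between the trial spaces
and the data of the equation.

\begin{theorem}\label{thm:main}
Let $\M$ and $\N$ be stable tuples of the same length, let $L=L_{\M,\N}$, and let
$X$ solve $L(X)=C$. Let $U$ and $V$ be any matrices with orthonormal columns, and
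let $W_1$ and $W_2$ be the Riccati test bases for $(\M,U)$ and $(\N,V)$. Then the
projected equation
\begin{equation}\label{eqn:PG}
  W_1^H\big(L(U\hat YV^H)-C\big)W_2=0
\end{equation}
has a unique solution, and $\hat X=U\hat YV^H$ satisfies
\begin{equation}\label{eqn:main}
  \norm{G_\M^{-1/2}(X-\hat X)G_\N^{-1/2}}\le\frac{2}{\sqrt3}\,\min_Y\norm{L(UYV^H)-C}.
\end{equation}
The constant $2/\sqrt3$ cannot be lowered.
\end{theorem}

For equation \eqref{eqn:sylv} with $A$ and $-B^H$ stable, the two Gramians solve
$AG_A+G_AA^H=-I$ and $B^HG_B+G_BB=I$. They enter the bounds but are never
computed. We set
\[
  g=(\norm{G_A}\norm{G_B})^{1/2},\qquad\kappa=(\norm{A}+\norm{B})\,g.
\]
For a Lyapunov equation, $g=\norm{L^{-1}}$ and $\kappa=2\norm{A}\norm{L^{-1}}$ is
the usual condition number.

\begin{corollary}\label{cor:sylv}
Let $A$ and $-B^H$ be stable, and let
$\varrho=\min_Y\norm{AUYV^H-UYV^HB-\vec u\vec v^H}$. The output of
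Algorithm~\ref{alg} satisfies
\begin{gather*}
  \norm{X-\hat X}\le\tfrac{2}{\sqrt3}\,g\varrho,\qquad
  \norm{A\hat X-\hat XB-\vec u\vec v^H}\le\tfrac{2}{\sqrt3}\,\kappa\varrho,\\
  \norm{X-\hat X}\le\tfrac{2}{\sqrt3}\,\kappa\,\min_Y\norm{X-UYV^H}.
\end{gather*}
If $B=-A^H$, $\vec u=\vec v$ and $U=V$, then $\hat X$ is negative semidefinite, as
is $X$.
\end{corollary}

\begin{proof}
The first bound follows from \eqref{eqn:main}, and the other two from the first
and $\norm{L}\le\norm{A}+\norm{B}$. In the last case $\hat B=-\hat A^H$, and
$\hat A$ is stable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The proof represents the inverse of the projected operator as a corner of the
inverse of the full one. The constant comes from removing this corner. It is the
norm of the $2\times2$ triangular truncation \cite{ACN}, and we include a short
derivation.

\begin{lemma}\label{lem:corner}
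If $P$ and $Q$ are orthogonal projectors, then
$\norm{R-PRQ}\le\frac2{\sqrt3}\norm{R}$ for every matrix $R$ of compatible size.
\end{lemma}

\begin{proof}
With $P'=I-P$ and $Q'=I-Q$ we have
\[
  R-PRQ=(P+\tfrac12P')RQ'+P'R(Q+\tfrac12Q').
\]
Given unit vectors $x$ and $y$, define $\phi,\psi\in[0,\pi/2]$ by
$\sin\phi=\frac{\sqrt3}2\norm{P'x}$ and $\sin\psi=\frac{\sqrt3}2\norm{Q'y}$. Then
$\norm{(P+\frac12P')x}=\cos\phi$ and $\norm{(Q+\frac12Q')y}=\cos\psi$, so
\[
  |x^H(R-PRQ)y|\le\tfrac2{\sqrt3}\norm{R}(\cos\phi\sin\psi+\sin\phi\cos\psi)
  \le\tfrac2{\sqrt3}\norm{R}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\hat\M=\M_{W_1}$, $\hat\N=\N_{W_2}$ and $\hat L=L_{\hat\M,\hat\N}$. Equation
\eqref{eqn:PG} reads $\hat L(\hat Y)=W_1^HCW_2$. By Theorem~\ref{thm:test} the
four tuples $\M,\hat\M,\N,\hat\N$ are stable. Lemma~\ref{lem:kraus} shows that
$\hat L$ is invertible, and provides matrices $K_j,\hat K_j,J_j,\hat J_j$
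associated with these tuples, in this order. We collect them in the block rows
\begin{align*}
  \mathsf K&=[K_1,\dots,K_\nu],&
  \hat{\mathsf K}&=[U\hat K_1W_1^H,\dots,U\hat K_\nu W_1^H],\\
  \mathsf J&=[J_1,\dots,J_\nu],&
  \hat{\mathsf J}&=[V\hat J_1W_2^H,\dots,V\hat J_\nu W_2^H].
\end{align*}

Let $\Sigma$ be the matrix associated with $W_1$. Lemma~\ref{lem:kraus} and the
two identities \eqref{eqn:gramians} give
\begin{align*}
  \mathsf K\mathsf K^H&=-L_\M^{-1}(I)=G_\M,\\
  \mathsf K\hat{\mathsf K}^H&=-L_{\M,\hat\M}^{-1}(W_1)\,U^H=U\Sigma U^H,\\
  \hat{\mathsf K}\hat{\mathsf K}^H&=-U\,L_{\hat\M}^{-1}(W_1^HW_1)\,U^H=U\Sigma U^H.
\end{align*}
Hence $(\mathsf K-\hat{\mathsf K})\hat{\mathsf K}^H=0$. If $P$ is the orthogonal
projector on $\range(\hat{\mathsf K}^H)$, it follows that
$\hat{\mathsf K}=\hat{\mathsf K}P=\mathsf KP$. In the same way
$\mathsf J\mathsf J^H=G_\N$ and $\hat{\mathsf J}=\mathsf JQ$ for an orthogonal
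projector $Q$.

Now take any $Y$, and let $R=L(UYV^H)-C$ and $\mathsf R=I_\nu\otimes R$. Then
$L(UYV^H-X)=R$ and $\hat L(Y-\hat Y)=W_1^HRW_2$, so by Lemma~\ref{lem:kraus}
\[
  UYV^H-X=-\mathsf K\mathsf R\mathsf J^H,\qquad
  UYV^H-\hat X=-\hat{\mathsf K}\mathsf R\hat{\mathsf J}^H.
\]
Subtracting, we obtain
\[
  X-\hat X=\mathsf K\,(\mathsf R-P\mathsf RQ)\,\mathsf J^H.
\]
The matrices $G_\M^{-1/2}\mathsf K$ and $G_\N^{-1/2}\mathsf J$ have orthonormal
rows, and $\norm{\mathsf R}=\norm{R}$. Lemma~\ref{lem:corner} therefore yields
\eqref{eqn:main}.

For the last claim take $\M=\N=(-\frac12I_2)$ and $U=V=e_1$. Then $L(X)=-X$, both
Gramians are the identity, and $W_1=W_2=e_1$. For
\[
  C=\frac1{\sqrt3}\begin{bmatrix}1&\sqrt2\\ \sqrt2&-1\end{bmatrix}
  \qquad\text{we get}\qquad
  \hat X-X=\frac1{\sqrt3}\begin{bmatrix}0&\sqrt2\\ \sqrt2&-1\end{bmatrix}.
\]
The error has norm $2/\sqrt3$, while $Y=0$ has a residual of norm $1$.
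\end{proof}

\begin{remark}
In the last example the error of every approximation has the same norm as its
residual. So no method using the same trial spaces, including the minimal residual
method, satisfies \eqref{eqn:main} with a constant smaller than $1$.
\end{remark}

\subsection{Convergence rates}\label{sec:rates}

By Corollary~\ref{cor:sylv}, convergence is now purely a question of how well the
trial spaces approximate $X$. For rational Krylov subspaces this is answered by
the classical argument behind the ADI method; see \cite{BT}. Let
\[
  \eta_A=\inf_p\,\norm{Q_A(A)^{-1}p(A)}\,\norm{Q_A(B)p(B)^{-1}},
\]
where $p$ ranges over the scalar polynomials of degree at most $h-1$ without zeros
in $\Lambda(B)$. Define $\eta_B$ in the same way, with $A,B,Q_A,h$ replaced by
$B^H,A^H,Q_B,k$.

\begin{theorem}\label{thm:rate}
Let $U$ and $V$ be orthonormal bases of $\rat_h(A,\vec u)$ and
$\rat_k(B^H,\vec v)$. Then
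\begin{equation}\label{eqn:best}
  \min_Y\norm{X-UYV^H}\le(\eta_A+\eta_B)\norm{X}.
\end{equation}
If $A$ and $-B^H$ are stable, the output of Algorithm~\ref{alg} satisfies
$\norm{X-\hat X}\le\frac2{\sqrt3}\kappa(\eta_A+\eta_B)\norm{X}$.
\end{theorem}

\begin{proof}
Let $p$ and $q$ be polynomials of degree at most $\ell$, with $q(A)$ and $p(B)$
invertible. Write
$q(x)p(y)-p(x)q(y)=(x-y)\sum_{i,j=0}^{\ell-1}\gamma_{ij}x^iy^j$. We substitute
left multiplication by $A$ for $x$ and right multiplication by $B$ for $y$, and
apply the result to $X$. This gives
\begin{equation}\label{eqn:bezout}
  X-q(A)^{-1}p(A)\,X\,q(B)p(B)^{-1}
  =\sum_{i,j=0}^{\ell-1}\gamma_{ij}\,q(A)^{-1}A^i\vec u\vec v^HB^jp(B)^{-1}.
\end{equation}
For $q=Q_A$ and $\ell=h-1$ the columns of the right-hand side lie in $\range(U)$,
so $\norm{(I-UU^H)X}\le\eta_A\norm{X}$. The conjugate transpose of
\eqref{eqn:sylv} gives $\norm{X(I-VV^H)}\le\eta_B\norm{X}$ in the same way.
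Choosing $Y=U^HXV$ proves \eqref{eqn:best}, and the second claim follows from
Corollary~\ref{cor:sylv}.
\end{proof}

Suppose that $E_A$ and $E_B$ are spectral sets for $A$ and $B$ with constants
$\omega_A$ and $\omega_B$. This means that
$\norm{f(A)}\le\omega_A\max_{E_A}|f|$ for all rational $f$ without poles in $E_A$,
and likewise for $B$. Examples are the spectrum of a diagonalizable matrix and the
closed pseudospectra of any matrix. Then $\eta_A$ and $\eta_B$ are bounded by
rational approximation problems with prescribed poles on $E_A$ and $E_B$, of the
kind that \cite{Beck} obtains on $\W(A)$ and $\W(B)$.

In particular, let $h=k$ and let $r$ be a rational function of degree at most
$k-1$. Use its poles for $A$ and the conjugates of its zeros for $B^H$, completing
both lists with $\infty$. Then
\[
  \norm{X-\hat X}\le\frac4{\sqrt3}\,\kappa\,\omega_A\omega_B\,
  \frac{\max_{E_A}|r|}{\min_{E_B}|r|}\,\norm{X}.
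\]
The infimum of the quotient over $r$ is the Zolotarev number of $E_A$ and $E_B$.
The bound holds however much the fields of values overlap.

\subsection{Arbitrary disjoint spectra}

If no line separates the spectra, we can separate them by a rational function. Let
$p$ and $q$ be polynomials of degree at most $\ell$ such that
\begin{equation}\label{eqn:separate}
  |p|<|q|\ \text{ on }\Lambda(A),\qquad |p|>|q|\ \text{ on }\Lambda(B).
\end{equation}
Such polynomials always exist, for instance the two characteristic polynomials.
Any convergent cycle of $\ell$ ADI shifts also gives a pair, after scaling. Set
$T_A=q(A)^{-1}p(A)$ and $T_B=q(B)p(B)^{-1}$. By \eqref{eqn:bezout}, $X$ solves a
Stein equation $X-T_AXT_B=C$ with an explicit right-hand side of rank at most
$\ell b$.

\begin{corollary}\label{cor:general}
Let $A$ and $B$ have disjoint spectra and let \eqref{eqn:separate} hold. For any
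$U$ and $V$ with orthonormal columns, the projection of $X-T_AXT_B=C$ with the
test bases \eqref{eqn:dare} for $T_A$ and $T_B^H$ is uniquely solvable, and
\[
  \norm{X-\hat X}\le\frac2{\sqrt3}\,\kappa'\,\min_Y\norm{X-UYV^H},
\]
where
\[
  \kappa'=(1+\norm{T_A}\norm{T_B})\,
  \Big\lVert\sum_{j\ge0}T_A^j(T_A^j)^H\Big\rVert^{1/2}
  \Big\lVert\sum_{j\ge0}(T_B^j)^HT_B^j\Big\rVert^{1/2}.
\]
\end{corollary}

\begin{proof}
By \eqref{eqn:separate}, $T_A$ and $T_B$ have spectral radius less than one. So
the tuples $(-\frac12I,T_A)$ and $(-\frac12I,T_B^H)$ are stable, and their
Gramians are the two series. We apply Theorem~\ref{thm:main} to
$L(X)=T_AXT_B-X=-C$, and use $\norm{L}\le1+\norm{T_A}\norm{T_B}$.
\end{proof}

Together with \eqref{eqn:best}, this extends the rates of
Section~\ref{sec:rates} to every uniquely solvable Sylvester equation. If $U$
spans a block rational Krylov subspace, the columns of $T_AU$ lie in the subspace
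with $\ell$ further poles, and the same holds on the other side. The corrections
therefore have rank at most $\ell b$.

\subsection{Shifted systems and pole selection}

The pole selection of \cite{CR} monitors the norm of a small rational matrix over
a field of values. The corrected projection has a similar quantity, with an exact
interpretation on the imaginary axis.

\begin{theorem}\label{thm:shifted}
Let $A$ be stable, let $U$ have orthonormal columns with $UU^H\vec u=\vec u$, and
let $F$, $\Sigma$, $W$ be as in \eqref{eqn:care}. Set $\hat A=W^HAU$ and
\[
  \vec y(z)=(z-\hat A)^{-1}U^H\vec u,\qquad
  \mu(z)=\min_{\vec y}\norm{\vec u-(z-A)U\vec y}.
\]
Then, for all $z$ with $\Re z\ge0$,
\[
  \norm{F\vec y(z)}\le\mu(z)\le\norm{\vec u-(z-A)U\vec y(z)}
  \le\big(2\norm{A}\norm{G_A}\big)^{1/2}\norm{F\vec y(z)}.
\]
The first inequality is an equality when $\Re z=0$.
\end{theorem}

\begin{proof}
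Let $D=I-UU^H$, $\Phi=(z-\hat A)^{-1}$ and $\Psi=D+F\Phi W^H$. Then
$\Psi(z-A)U=0$ and $\Psi\vec u=F\vec y(z)$. By \eqref{eqn:care} and
\eqref{eqn:gramians},
\[
  DW=-F\Sigma,\qquad
  W^HW=(z-\hat A)\Sigma+\Sigma(z-\hat A)^H-2(\Re z)\Sigma.
\]
Expanding the product with these identities, we find
\[
  \Psi\Psi^H=D-2(\Re z)\,F\Phi\Sigma\Phi^HF^H\preceq D.
\]
Thus $\norm{\Psi}\le1$. Since $F\vec y(z)=\Psi(\vec u-(z-A)U\vec y)$ for every
$\vec y$, the first inequality follows. If $\Re z=0$, then $\Psi$ is a partial
isometry of the same rank as $D$. By counting dimensions its kernel is
$\range((z-A)U)$, and so $\norm{\Psi\vec u}=\mu(z)$.

The second inequality is the definition of $\mu$. For the third, the residual is
\[
  (AU-U\hat A)\vec y(z)=F\vec y(z)+U\Sigma F^HF\vec y(z).
\]
The two terms have orthogonal ranges, so its norm is at most
$(1+\norm{F\Sigma}^2)^{1/2}\norm{F\vec y(z)}$. For a unit vector $x$ put
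$f=\norm{F\Sigma x}^2$. The Riccati equation gives $2\Re(x^HH\Sigma x)=f-1$, and
hence
\[
  \norm{AU\Sigma x}^2=\norm{H\Sigma x}^2+f\ge\tfrac14(f-1)^2+f=\tfrac14(f+1)^2.
\]
Therefore $1+\norm{F\Sigma}^2\le2\norm{A}\norm{\Sigma}\le2\norm{A}\norm{G_A}$, by
Theorem~\ref{thm:test}.
\end{proof}

\begin{remark}
For a rational Krylov subspace, $\mu$ vanishes at the finite poles. The reduced
model $(\hat A,U^H\vec u)$ is thus stable, interpolates at the poles in the right
half-plane, and is quasi-optimal at all frequencies at once. Moreover
$\norm{F\vec y(z)}$ is the norm of the $b\times b$ rational matrix
$\vec c_A^H\vec y(z)$, whose maximum over the right half-plane is attained on the
imaginary axis. It can serve as an objective function for choosing the next pole,
with no estimate of a field of values. We do not analyze such a rule here.
\end{remark}

\section{Breakdown of the Galerkin method}\label{sec:example}

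It remains to show that some change to \eqref{eqn:galerkin} is necessary. The
examples are Lyapunov equations with $b=1$ and $U=V$. The constants below are not
optimized; what matters is that they depend neither on $n$ nor on the poles.

\begin{theorem}\label{thm:breakdown}
Let $n\ge3$ be odd, let $\xi_0=\infty$, and let
$\xi_1,\dots,\xi_{n-1}\in\{z:\Re z>0\}\cup\{0,\infty\}$. There is a matrix
$A\in\C^{n\times n}$ with
\[
  \norm{A}\le\tfrac32\cdot42^2,\qquad\norm{e^{tA}}\le42^2e^{-t/2}\quad(t\ge0),
\]
such that the following holds for the equation $AX+XA^H=e_1e_1^H$. For every
$k=1,\dots,n-1$, if $U_k$ is an orthonormal basis of $\rat_k(A,e_1)$, then
\begin{enumerate}
\item the Galerkin equation \eqref{eqn:galerkin} with $U=V=U_k$ has no solution;
\item $\min_Y\norm{X-U_kYU_k^H}\le84^2\cdot3^{1-k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start from a matrix whose rational Krylov subspaces are coordinate subspaces,
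and then apply a bounded triangular similarity that puts a Ritz value on the
imaginary axis at every step.

\emph{The starting matrix.} Let $\tau_j=1/(1+\xi_j)$, with $\tau_j=0$ if
$\xi_j=\infty$. These numbers lie in the disk
$\Delta=\{\tau:|\tau-\frac12|\le\frac12\}$. Let $J$ be the shift with
$Je_j=e_{j+1}$ and $Je_n=0$, and put
\[
  \Theta=\operatorname{diag}(\tau_1,\dots,\tau_{n-1},0),\qquad
  K=I+\tfrac13J\Theta,\qquad N=\tfrac13JK^{-1}.
\]
Then $N$ is strictly lower triangular, $\norm{N}\le\frac12$, and
\begin{equation}\label{eqn:N}
  N(e_j+\tfrac13\tau_je_{j+1})=\tfrac13e_{j+1},\qquad 1\le j<n.
\end{equation}
Equivalently, $e_{j+1}=3(I-\tau_jN)^{-1}Ne_j$. For finite $\xi_j$ we have
$I-\tau_jN=\tau_j(\xi_j-(N-I))$. By induction, $\rat_k(N-I,e_1)$ is the space
$\mathcal E_k$ spanned by $e_1,\dots,e_k$.

\emph{The similarity.} For $1\le k<n$ we define $\zeta_k\in\{1+i,1-i\}$ as follows.
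For even $k$ we choose it so that $\Im\zeta_k\cdot\Im\xi_{k-1}\le0$, with the
convention $\Im\infty=0$. We take $\zeta_1=1+i$, and $\zeta_k=\bar\zeta_{k-1}$ for
odd $k\ge3$. Next, let
\[
  \beta_1=\zeta_1,\qquad
  \beta_k=\frac{\zeta_k^2}{\zeta_k^2+2\tau_{k-1}}\quad(k\ge3\text{ odd}),\qquad
  \alpha_k=\begin{cases}
    3\zeta_k,&k\text{ even},\\[2pt]
    \dfrac{3\beta_k}{1-\tau_k\zeta_{k+1}},&k\text{ odd}.
  \end{cases}
\]
Since $\zeta_k^2=\pm2i$ and the distance from $\pm i$ to $\Delta$ is
$(\sqrt5-1)/2$, we have $|\beta_k|<1.62$. For odd $k$ and finite $\xi_k$, the
choice of $\zeta_{k+1}$ gives
\[
  |1-\tau_k\zeta_{k+1}|=\frac{|\xi_k-(\zeta_{k+1}-1)|}{|1+\xi_k|}
  \ge\frac{(1+|\xi_k|^2)^{1/2}}{1+|\xi_k|}\ge\frac1{\sqrt2},
\]
and the left-hand side is $1$ if $\xi_k=\infty$. So $|\alpha_k|<4.25$ for even $k$
and $|\alpha_k|<6.9$ for odd $k$.

Let $S_{\rm e}$ and $S_{\rm o}$ be the sums of $\alpha_ke_ke_{k+1}^H$ over even and
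odd $k$, respectively, and set $S=(I-S_{\rm e})(I-S_{\rm o})$. Since
$S_{\rm e}^2=S_{\rm o}^2=0$, both $\norm{S}$ and $\norm{S^{-1}}$ are at most
$5.25\cdot7.9<42$. The columns of $S$ are $s_1=e_1$ and
\begin{equation}\label{eqn:S}
  s_{k+1}=e_{k+1}-\alpha_ke_k\quad(k\text{ even}),\qquad
  s_{k+1}=e_{k+1}-\alpha_ks_k\quad(k\text{ odd}).
\end{equation}
We define $A=S^{-1}(N-I)S$. The bounds on $A$ and $e^{tA}$ follow from
$\norm{N}\le\frac12$. As $S$ is unit upper triangular,
$\rat_k(A,e_1)=\mathcal E_k$.

\emph{The Ritz values.} Let $\Pi_k$ be the projector on $\mathcal E_k$ along the
span of $s_{k+1},\dots,s_n$. The matrix $A_k=U_k^HAU_k$ represents the restriction
of $\Pi_kN-I$ to $\mathcal E_k$, up to the similarity $S$, which fixes $e_1$. We
claim that $\zeta_k$ is an eigenvalue of $\Pi_kN$ on $\mathcal E_k$.

By \eqref{eqn:N}, $Ne_k$ equals $\frac13e_{k+1}-\frac19\tau_ke_{k+2}$ plus a
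combination of the $e_j$ with $j\ge k+3$, where $e_{n+1}=0$. By \eqref{eqn:S},
$\Pi_ke_j=0$ for $j\ge k+3$, and
\begin{align*}
  \Pi_ke_{k+1}&=\alpha_ke_k,&\Pi_ke_{k+2}&=0&&(k\text{ even}),\\
  \Pi_ke_{k+1}&=\alpha_ks_k,&\Pi_ke_{k+2}&=\alpha_{k+1}\alpha_ks_k&&(k\text{ odd}).
\end{align*}
Hence
\begin{equation}\label{eqn:last}
  \Pi_kNe_k=\zeta_ke_k\quad(k\text{ even}),\qquad
  \Pi_kNe_k=\beta_ks_k\quad(k\text{ odd}).
\end{equation}
This proves the claim for even $k$ and for $k=1$. For $j<k$, \eqref{eqn:N} gives
\begin{equation}\label{eqn:rows}
  (\Pi_kN-\zeta_k)(e_j+\tfrac13\tau_je_{j+1})
  =-\zeta_ke_j+\tfrac13(1-\tau_j\zeta_k)e_{j+1}.
\end{equation}
For odd $k\ge3$, \eqref{eqn:S} and \eqref{eqn:last} give in addition
\[
  (\Pi_kN-\zeta_k)e_k=-3\beta_k\zeta_{k-1}e_{k-1}+(\beta_k-\zeta_k)e_k.
\]
This vector and the vector \eqref{eqn:rows} for $j=k-1$ lie in the span of
$e_{k-1},e_k$, and their determinant is
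\[
  \zeta_k^2-\beta_k(\zeta_k-\zeta_{k-1}+\tau_{k-1}\zeta_{k-1}\zeta_k)
  =\zeta_k^2-\beta_k(\zeta_k^2+2\tau_{k-1})=0.
\]
They are the images of two independent vectors, so the claim holds in this case
too. Thus $A_k$ has the eigenvalue $\zeta_k-1=\pm i$.

\emph{The Galerkin equation.} Let $\varphi$ be a nonzero linear functional on
$\mathcal E_k$ that annihilates $(\Pi_kN-\zeta_k)\mathcal E_k$. Since
$\xi_j\ne\pm i$, we have $1-\tau_j\zeta_k\ne0$. By \eqref{eqn:rows},
$\varphi(e_1)=0$ would then imply $\varphi=0$. So $A_k$ has a left eigenvector $y$
with an imaginary eigenvalue and with $y^HU_k^He_1\ne0$. For every $Y$ we get
$y^H(A_kY+YA_k^H)y=0\ne|y^HU_k^He_1|^2$, which proves the first statement.

\emph{The approximation error.} We have
$X=-\frac1{2\pi}\int_{-\infty}^\infty x(t)x(t)^H\,dt$, where
$x(t)=(it-A)^{-1}e_1$. With $\zeta=1+it$,
\[
  x(t)=S^{-1}(\zeta-N)^{-1}e_1
  =\zeta^{-1}S^{-1}K\sum_{j\ge0}\big(\tfrac13J(\zeta^{-1}I-\Theta)\big)^je_1.
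\]
Since $\zeta^{-1}\in\Delta$, the $j$th term of the sum is a multiple of $e_{j+1}$
of norm at most $3^{-j}$. The matrix $S^{-1}K$ has norm at most $56$ and maps
$\mathcal E_{k-1}$ into $\mathcal E_k$. Therefore $\norm{x(t)}\le84/|\zeta|$ and
$\norm{(I-U_kU_k^H)x(t)}\le84\cdot3^{1-k}/|\zeta|$. Integrating,
\[
  \norm{(I-U_kU_k^H)X}\le\tfrac12\,84^2\cdot3^{1-k}.
\]
As $X$ is Hermitian, the choice $Y=U_k^HXU_k$ proves the second statement.
\end{proof}

On the same equations and with the same subspaces, Corollary~\ref{cor:sylv} shows
that the error of Algorithm~\ref{alg} is at most an absolute constant times
$3^{-k}$.

\begin{remark}
By \eqref{eqn:N} and \eqref{eqn:last}, the eigenvalues of $A_k$ depend only on
$\xi_1,\dots,\xi_{k-1}$. The construction can therefore be carried out one pole at
a time. It also defeats every adaptive rule that selects $\xi_k$, within the set
allowed in the theorem, from the earlier poles and Ritz values.
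\end{remark}

\begin{remark}
The failure does not disappear under small perturbations. For every $\Omega>0$
there is a neighborhood of $A$ in which, at every step $k<n$, the Galerkin
equation has no solution of norm at most $\Omega$. Otherwise a limit of bounded
solutions would solve the Galerkin equation for $A$.
\end{remark}

\section{Conclusions}

Galerkin projection onto rational Krylov subspaces can fail at every step on
stable, well-conditioned Lyapunov equations, for any prescribed poles in the right
half-plane. We have shown that the fault lies in the test space. Every trial space
has a test space, determined by a small Riccati equation, for which the projected
Lyapunov operator is stable and has an inverse no larger than that of the full
operator. The resulting approximation satisfies the error bound of the minimal
residual method up to the factor $2/\sqrt3$.

For block rational Krylov subspaces the construction is a rank-$b$ update that
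uses only the quantities already maintained in \cite{CR}. It gives convergence
rates in terms of arbitrary spectral sets, without any hypothesis on the fields of
values. The construction does require a line or a rational function that separates
the spectra, and for stable Lyapunov equations the imaginary axis serves. We have
not studied the effect of rounding errors or tested the method numerically, and
the analysis of adaptive pole selection based on Theorem~\ref{thm:shifted} is left
for future work.

\end{document}
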